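\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb E}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\begin{document}

\title{Exponential instability of typical trajectories in high-dimensional dissipative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $d$ globally coupled ODEs with random polynomial couplings of degree $n\ge2$ and a confining term of degree $m>n$ in each coordinate. Simulations suggest that such systems are almost always chaotic for large $d$. We prove that, with probability at least $1-\exp(-d^{\kappa})$, a random perturbation of a random trajectory grows exponentially at a rate of order $d^{\beta}$, $\beta=n(m-1)/[2(m-n)]$. For odd $m$ the growth lasts at least $d^{\kappa}$ units of the natural time scale and occurs in at least $d^{1-\vartheta}$ directions, for any $\vartheta>0$. For all other $m$ it lasts at least $\kappa\log d$ units. No noise is added and no stationary state is assumed. The instability arises because the correlation function is, up to small terms, a positive eigenfunction with eigenvalue $n$ of an operator that bounds the tangent dynamics from below.
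\end{abstract}

\maketitle

Systems with many nonlinearly coupled degrees of freedom are expected to be chaotic, yet this has been shown for few classes of equations. Ispolatov, Doebeli, Allende and Madhok \cite{idam}, building on \cite{di}, tested the expectation on dissipative polynomial flows with random coefficients. In their simulations the fraction of chaotic trajectories approaches one as the dimension $d$ grows, and the largest Lyapunov exponent (LLE) scales as a power of $d$. Their analytical estimate of this fraction equates chaos with the instability of all stationary points and treats the Jacobian eigenvalues as independent.

Other existing results do not supply a proof. Counts of unstable equilibria \cite{fk} do not determine the stability of a moving trajectory, and the rigorous bounds of \cite{bbp} require noise and weak damping. Dynamical mean-field theory predicts the LLE of random neural networks \cite{scs} and, recently, their whole spectrum \cite{spec}. Closest to our problem is the mean-field work of Fournier, Pacco, Ros and Urbani on polynomial couplings \cite{fpru,fu}. There the damping depends only on the norm of the state, so each coordinate is Gaussian and the LLE follows from a Schr\"odinger equation. These calculations are not rigorous and send $d\to\infty$ first, while the standard rigorous mean-field limits \cite{mf} hold on fixed time intervals. In the systems of \cite{idam} each coordinate is damped nonlinearly, and we know of no explicit mean-field solution. In the following we prove that their typical trajectories are exponentially unstable, at finite $d$ and over times that grow with $d$.

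The equations are
\begin{equation}\label{gen}
\frac{dx_i}{d\tilde t}=\sum_{k=1}^n\sum_{j_1,\dots,j_k=1}^d g^{(k)}_{ij_1\dots j_k}x_{j_1}\cdots x_{j_k}-|x_i|^m\sgn x_i ,
\end{equation}
with independent standard Gaussian coefficients, an integer $n\ge2$ and a real $m>n$. The three systems simulated in \cite{idam} have $(n,m)=(2,3)$, $(3,5)$ and $(3,4)$. We use the variables introduced there,
\[
y=x/d^{\alpha},\qquad t=\tilde t\,d^{\beta},\qquad \alpha=\frac{n}{2(m-n)},\qquad\beta=(m-1)\alpha ,
\]
and take the $y_i(0)$ to be independent standard Gaussians. Let $U(t)=\partial y(t)/\partial y(0)$, let $w$ be an independent standard Gaussian vector, and put $\|y\|^2=d^{-1}\sum_i y_i^2$. The LLE measured by following the infinitesimal perturbation $w$ up to time $t$ is, in the original units,
\[
\lambda_d(t)=\frac{d^{\beta}}{t}\log\frac{\|U(t)w\|}{\|w\|}.
\]

Our main result is the following.

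\medskip\noindent{\bf Theorem.} {\it There are constants $c,C,\lambda>0$, depending only on $n$ and $m$, such that for every $\vartheta>0$ there is $\kappa>0$ with the following property. Let $T=d^{\kappa}$ if $m$ is an odd integer, and $T=\kappa\log d$ otherwise. For large $d$, with probability at least $1-\exp(-d^{\kappa})$, for all $0\le t\le T$,
\begin{equation}\label{main}
c\le\|y(t)\|\le C,\qquad c\,e^{\lambda t}\le\frac{\|U(t)w\|}{\|w\|}\le e^{Ct}.
\end{equation}
If $m$ is an odd integer, then in addition at least $d^{1-\vartheta}$ singular values of $U(t)$ exceed $c\,e^{\lambda t}$.}
\medskip

Thus $\lambda d^{\beta}/2\le\lambda_d(t)\le Cd^{\beta}$ for every observation time between a constant and $T$. The simulations of \cite{idam} used rescaled times of order $10^4$ and called a trajectory chaotic when its LLE was of order $d^{\beta}$. For any long fixed observation time, the probability of this event therefore tends to one in all three systems. For the first two, the theorem reaches far beyond the time of order $\log d$ after which chaos can amplify finite-size fluctuations to macroscopic size.

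Below we derive the scaling, then describe a single coordinate by a stochastic process, and finally analyze the Jacobian. We take $m$ odd until the end, where the other values are treated.

First, consider the scaling. Write $\langle f\rangle=d^{-1}\sum_if_i$ and $\langle y,y'\rangle=d^{-1}\sum_iy_iy_i'$, let $|\cdot|$ be the ordinary Euclidean norm, and let $y^m$ stand for $|y|^m\sgn y$ coordinatewise. Then (\ref{gen}) becomes
\begin{equation}\label{resc}
\dot y=F(y)-y^m,\qquad F=G\Phi,\qquad \Phi(y)=\bigoplus_{k=1}^n\gamma_k\big(y/\sqrt d\big)^{\otimes k},\qquad\gamma_k=d^{-(n-k)(\alpha+1/2)},
\end{equation}
where $G$ is a standard Gaussian matrix with $d$ rows. We have $\Phi(y)\cdot\Phi(y')=\Gamma(\langle y,y'\rangle)$ with $\Gamma(q)=\sum_k\gamma_k^2q^k$. For bounded $q$, $\Gamma(q)=q^n+O(1/d)$ and $\Gamma'(q)=nq^{n-1}+O(1/d)$.

Set
\[
N=\lceil d^{\epsilon}\rceil,\qquad T=\lfloor N^{1/(4m)}\rfloor,\qquad\delta=d^{-1/5}.
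\]
Constants $c,C$ may change from line to line and do not depend on $d$ or $\epsilon$. We choose $\epsilon$ last, so small that $N^C\delta\to0$ for each of the finitely many exponents $C$ that occur. An event is \emph{likely} if it fails with probability at most $\exp(-d^{c'})$ for some $c'=c'(\epsilon)>0$. The symbol $\omega$ denotes errors bounded by $e^{-cT^2}$, which absorb factors $d^Ce^{CT}$.

By the usual net argument \cite{ver}, it is likely that each $g^{(k)}$, as a $(k+1)$-linear form on Euclidean unit vectors, is bounded by $C\sqrt d$. Then $\|F(y)\|\le C(1+\|y\|)^n$, and $DF$ is bounded and Lipschitz on $\|\cdot\|$-bounded sets. Hence
\[
\tfrac{d}{dt}\|y\|\le C(1+\|y\|)^n-\|y\|^m ,
\]
and $\|y\|\le C$ for all time. Since $y^m$ is increasing, tangent vectors and differences of solutions grow at a rate of at most $C$. This gives both upper bounds in (\ref{main}).

To describe a single coordinate we use Gaussian conditioning \cite{bolt}; see \cite{nonas} for other non-asymptotic uses. Suppose that $G$ is evaluated on at most $N$ \emph{queries}, each determined by the earlier answers and by data independent of $G$. Orthonormalize the queries in order. The images of the resulting vectors, padded if necessary with independent columns, form a standard Gaussian $d\times N$ matrix $Z$ independent of the data. If $\phi$ in the span of the queries has coordinates $\chi$, then $G\phi=Z\chi$. Given the answers, $G$ is still standard Gaussian on the orthogonal complement of this span.

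We now show that $N$ queries determine the trajectory on $[0,T]$ up to an error $\omega$. On each time step of length $h$, replace the solution by its Taylor polynomial $\hat y(s)=\sum_{j\le r}y_js^j$ with $r=T^2$, started from the end of the previous step. The coefficients obey
\[
(j+1)y_{j+1}=G\Phi_j-(\hat y^m)_j ,
\]
where the Taylor coefficient $\Phi_j$ of $\Phi(\hat y(s))$ depends only on $y_0,\dots,y_j$. We query all $nr+1$ coefficients of $\Phi(\hat y(s))$.

It is likely that every row of $Z$ has $|Z_i|\le2\sqrt N$ and that $\|y(0)\|_\infty\le N^{1/(2m)}$. Suppose a step starts with $\|y_0\|_\infty\le S=C_0N^{1/(2m)}$. Since $\|G\Phi_j\|_\infty\le2\sqrt N|\Phi_j|$, the polynomial $\sum_j\|y_j\|_\infty s^j$ is majorized by the solution of
\[
\dot{\mathcal B}=2\sqrt N\sum_{k=1}^n\mathcal B^k+\mathcal B^m,\qquad\mathcal B(0)=S .
\]
As $n\le m-1$, this solution stays below $2S$ up to time $2h$ if $h=cN^{-1+1/m}$. The residual of $\hat y$ in (\ref{resc}) contains only powers $s^j$ with $j\ge r$, so it is at most $N^C2^{-r}$ in each coordinate for $s\le h$. Consequently $\|\hat y\|\le C$ as above, and $\|F(\hat y)\|_\infty\le C\sqrt N$. For large $C_0$ the confinement then keeps $\|\hat y\|_\infty\le S$, which closes the induction over steps. The number of queries is at most $CrT/h\le N$, and Gronwall's inequality gives $\|y-\hat y\|_\infty\le\omega$.

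We thus have $F(\hat y(t))=Z\chi(t)$ for a path $\chi$ in $\mathbb R^N$ that is bounded by $C$ and $N^C$-Lipschitz. Define
\[
Q(t,s)=\langle\hat y(t),\hat y(s)\rangle,\qquad K(t,s)=\chi(t)\cdot\chi(s)=\Gamma(Q(t,s)),\qquad\Lambda_i=m|\hat y_i|^{m-1},\qquad R_i(t,u)=e^{-\int_u^t\Lambda_i}.
\]
With $\chi$ frozen, let $X=(Y_0,\zeta)$ be a new standard Gaussian vector in $\mathbb R^{1+N}$, let $\E$ average over such auxiliary variables only, and put
\begin{equation}\label{stoch}
\dot Y=\eta-Y^m,\qquad\eta(t)=\zeta\cdot\chi(t),\qquad R(t,u)=\exp\Big(-m\int_u^t|Y|^{m-1}\Big).
\end{equation}
The forcing $\eta$ is Gaussian with covariance $K\approx Q^n$. It takes the place of the fitted jump process of \cite{idam}. For $p\ge2$, Jensen's and H\"older's inequalities show that $\rho=(\E|Y_t|^p)^{1/p}$ satisfies
\begin{equation}\label{mom}
\dot\rho\le\sqrt{pK(t,t)}-\rho^m .
\end{equation}
So every moment of $Y_t$ and of $\dot Y_t$ is bounded uniformly in $t$ and $d$.

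\medskip\noindent{\bf Lemma 1.} {\it It is likely that, for all times in $[0,T]$,
\[
|Q(t,s)-\E Y_tY_s|\le\delta,\qquad\Big|d^{-1}\sum_iR_i(t,u)R_i(s,u')-\E R(t,u)R(s,u')\Big|\le\delta .
\]}

\noindent{\it Proof.} Up to $\omega$, $\hat y_i$ solves (\ref{stoch}) with $X=(y_i(0),Z_i)$, and these rows are independent. On the set $\Omega=\{|\zeta|\le2\sqrt N,\ |Y_0|\le N^{1/(2m)}\}$ both observables are bounded by $N^C$ and are $N^C$-Lipschitz in $\chi$ and in the times. The complement of $\Omega$ has probability at most $\exp(-cN^{1/m})$ and contributes negligibly to the expectations. For a deterministic $\chi$ and fixed times, Hoeffding's inequality bounds the probability of a deviation $d^{-1/4}$ by $2\exp(-d^{1/2}N^{-C})$. The admissible paths and times have a $d^{-1/4}$-net of size $\exp(N^Cd^{1/4})$. A union bound over the net covers the actual $\chi$. $\square$
\medskip

The same proof applies to any bounded Lipschitz function of a coordinate, so (\ref{stoch}) also gives the distribution of the coordinates. From now on we condition on $y(0)$ and on the answers to the queries, and assume the above properties of $\hat y$.

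Let $X^\tau=\tau X+\sqrt{1-\tau^2}X'$, with $X'$ an independent copy of $X$, and mark functions of $X^\tau$ by a superscript $\tau$. For Lipschitz $f,g$, one has ${\rm Cov}(f,g)=\int_0^1\E\,\nabla f(X)\cdot\nabla g(X^\tau)\,d\tau$ \cite{cov}. Here $\E Y_t=0$ by symmetry, $\partial Y_t/\partial Y_0=R(t,0)$ and $\nabla_\zeta Y_t=\int_0^tR(t,u)\chi(u)du$. Therefore
\begin{equation}\label{cov}
Q(t,s)=\cK(t,s;0,0)+\int_0^t\!\!\int_0^s\cK(t,s;u,u')K(u,u')\,du'du+O(\delta),
\end{equation}
where
\[
\cK(t,s;u,u')=\int_0^1\E\,R(t,u)R^\tau(s,u')\,d\tau\in[0,1].
\]
We use this identity first to show that correlations stay nonnegative and that the trajectory avoids the origin.

\medskip\noindent{\bf Lemma 2.} {\it On $[0,T]^2$, $Q\ge-2\delta$ and $K\ge-C\delta^2$. Moreover $Q(t,s)\ge c$ and $K(t,s)\ge c$ for $|t-s|\le c$.}
\medskip

\noindent{\it Proof.} Let $\nu(t)$ be the maximum of the negative part of $Q$ on $[0,t]^2$. By (\ref{cov}), $\nu\le\delta+CT^2(\nu^n+1/d)$. Since $\nu$ is continuous, $\nu(0)=0$ and $n\ge2$, it never reaches $2\delta$. The bound on $K$ follows.

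Take a small $\mu_0>0$, and put $p=\log^2\mu_0$ and $B=p^m$. Let $\mu=(\E Y_t^2)^{1/2}$ and let $\rho$ be as in (\ref{mom}). We claim that
\[
\mu>\mu_0\quad\text{and}\quad\rho^m<B\mu^n\qquad\text{on }[0,T]
\]
for large $d$. Both hold at $t=0$. Suppose one first fails at time $t$. Up to that time $K(u,u)\le4\mu(u)^{2n}$ and $\rho/\mu\le p/\mu_0$. H\"older's inequality gives
\[
\E|Y|^{m+1}\le\mu^2\rho^{m-1}(\rho/\mu)^{2(m-1)/(p-2)}=(1+o(1))\mu^2\rho^{m-1},
\]
where $o(1)$ refers to $\mu_0\to0$. Gaussian integration by parts gives
\begin{equation}\label{mu}
\mu\dot\mu=\int_0^t\E R(t,u)\,K(t,u)\,du-\E|Y_t|^{m+1},
\end{equation}
and the negative part of $K$ contributes at most $CT\delta^2$ to the integral.

If $\rho^m=B\mu^n$ at time $t$, then (\ref{mom}) and (\ref{mu}) yield
\[
\frac{d}{dt}\log\frac{\rho^m}{\mu^n}\le\rho^{m-1}\big(n-m+o(1)\big)+CT\delta^2\mu_0^{-2}<0 ,
\]
which is impossible at a first crossing.

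Suppose instead that $\mu(t)=\mu_0$. Up to time $t$ we have $(\E\dot Y^2)^{1/2}\le2B\mu^n$. So on the preceding interval of length $\ell=c\mu_0^{1-n}/B$, $Y_u$ stays within $\mu_0/2$ of $Y_t$ in $L^2$, and $K(t,u)\ge c\mu_0^{2n}$. On this interval $\rho^{m-1}\le CB\mu_0^{n-n/m}$, so Jensen's inequality gives $\E R(t,u)\ge\exp(-C\mu_0^{1-n/m})\ge1/2$. By (\ref{mu}),
\[
\mu\dot\mu\ge c\mu_0^{n+1}/B-CB\mu_0^{n+2-n/m}-CT\delta^2 .
\]
This is positive for small $\mu_0$ and large $d$, because $m>n$ and $B$ is a power of $|\log\mu_0|$. This is again impossible, and the claim follows. Since $\E\dot Y^2\le C$, the lower bound extends to $|t-s|\le c$. $\square$
\medskip

The first bound in (\ref{main}) is now proved. The damping rate $m|Y|^{m-1}$ vanishes at $Y=0$, so the memory of (\ref{stoch}) need not decay exponentially. The next lemma shows that it is nevertheless integrable, whatever the correlation time of the forcing.

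\medskip\noindent{\bf Lemma 3.} {\it With $b=1/(2m)$, $\ \cK(t,s;u,u')\le C(1+t-u)^{-1-b}(1+s-u')^{-1-b}$.}
\medskip

\noindent{\it Proof.} We show that each interval $[u,t]$, of length $\ell$, satisfies at least one of
\[
{\rm(a)}\ \ \E[R^\tau(t,u)\,|\,X]\le\frac{C(1+\ell)^{-1-b}}{\sqrt{1-\tau^2}}\ \ \text{for all }\tau\in[0,1),\qquad{\rm(b)}\ \ \E R(t,u)\le C(1+\ell)^{-4}.
\]
This suffices. In either case $\E R\le C(1+\ell)^{-1-b}$. If one of the two intervals in $\cK$ satisfies (a), condition on the variable belonging to the other and integrate over $\tau$. If both satisfy (b), use the Cauchy--Schwarz inequality and $R^2\le R$.

We may assume that $\ell$ is large. Let $I_1$ and $I_2$ be the earlier and later halves of $[u,t]$, and let $\Sigma^2=\iint_{I_1^2}K$.

Suppose $\Sigma\ge\ell^{1-b}$, and consider the unit vector $e=\Sigma^{-1}\int_{I_1}\chi$. By Lemma 2, $e\cdot\chi\ge-CT\delta^2$ at all times, while $\int_{I_1}e\cdot\chi=\Sigma$. Thus for $s\in I_2$,
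\[
\partial_eY_s\ge\Sigma R(t,u)-CT^2\delta^2 .
\]
Let $\varphi$ be truncation at $\pm\ell^{-1/m}$. Integration by parts in $X'$ bounds $\E[\varphi'(Y_s^\tau)(\partial_eY_s)^\tau|X]$ by $\ell^{-1/m}(1-\tau^2)^{-1/2}$. Hence
\[
\E\big[R^\tau(t,u)\,1\{|Y_s^\tau|<\ell^{-1/m}\}\,\big|\,X\big]\le C(1-\tau^2)^{-1/2}\ell^{-1-b}.
\]
Either $|Y_s|<\ell^{-1/m}$ on at least half of $I_2$, or $R(t,u)\le\exp(-\ell^{1/m}/4)$. Averaging the last display over $s\in I_2$ proves (a).

Suppose $\Sigma<\ell^{1-b}$. For a small constant $c_0$, put $\bar\eta(s)=\int_s^{s+c_0}\eta$ and $P=\int\bar\eta^2ds$, the integral running over those $s$ with $[s,s+c_0]\subset I_1$. By Lemma 2, $\E P\ge c\ell$ and ${\rm Var}\,P\le C\iint_{I_1^2}|K|\le C\ell^{2-2b}$. A centered quadratic polynomial in Gaussian variables has $L^p$ norm at most $p-1$ times its $L^2$ norm \cite{jan}. So $P\ge c\ell/2$ outside an event of probability $C\ell^{-4}$. The moment bounds give $\E\max_{[u,t]}|Y|^p\le C_p\ell$, so $\max_{[u,t]}|Y|\le\ell^{1/(4m)}$ outside another such event. Since $\eta=\dot Y+Y^m$, off these events we have, for any small $\xi>0$,
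\[
c\ell/2\le P\le C\int_{I_1}(Y^2+|Y|^{2m})\le C\xi^2\ell+C_\xi\,\ell^{(m+1)/(4m)}\int_{I_1}|Y|^{m-1}.
\]
Therefore $\int_{I_1}|Y|^{m-1}\ge c\sqrt\ell$, which proves (b). $\square$
\medskip

Next we turn to the Jacobian. By Lemma 2, the kernel $J=\Gamma'(Q)+C\delta$ is nonnegative pointwise for a suitable $C$. It is also positive semidefinite. Define
\[
\cL f(t,s)=\int_0^t\!\!\int_0^s\E[R(t,u)R(s,u')]\,J(u,u')f(u,u')\,du'du ,
\]
and define $\cL_0$ in the same way with $\cK$ in place of $\E[RR]$. Put $\cG=\sum_{k\ge0}\cL^k$ and $\cG_0=\sum_{k\ge0}\cL_0^k$. These series converge because $\cL^k1$ and $\cL_0^k1$ are at most $(CT^2)^k/k!^2$. Let
\[
D_0(t,s)=\E R(t,0)R(s,0),\qquad D=\cG D_0,\qquad a(t)=D(t,t)^{1/2}.
\]
We will see that $a(t)$ is the length of a tangent vector.

All these operators preserve both the pointwise order $\le$ and the positive semidefinite order $\preceq$. Every square-integrable $f$ satisfies $0\le\E f(X)f(X^\tau)\le\E f(X)^2$. Writing $Jg$ as a sum of rank-one kernels, we get $\cL_0g\preceq\cL g$ for $g\succeq0$. Thus
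\begin{equation}\label{order}
0\preceq\cG_0g\preceq\cG g\quad\text{for }g\succeq0,\qquad0\preceq\cK(\cdot,\cdot\,;0,0)\preceq D_0 .
\end{equation}
Because $JQ\approx nQ^n\approx nK$, identity (\ref{cov}) says that $\cL_0Q\approx nQ$ once the initial term has decayed. The eigenvalue $n>1$ is the source of the instability. This is a continuous-time relative of the familiar fact that a convex correlation map in a random network has slope greater than one at full correlation \cite{poole}.

\medskip\noindent{\bf Lemma 4.} {\it There is $\lambda>0$ such that, for $0\le s\le t\le T$,
\[
{\rm(i)}\ \ a(t)\ge ce^{\lambda t},\qquad{\rm(ii)}\ \ \cG[a\otimes a](t,t)\le N^Ca(t)^2,\qquad{\rm(iii)}\ \ a(s)\le N^Ca(t).
\]}

\noindent{\it Proof.} (i) Let $f=Q\,1\{Q\ge\theta\}$, and let $\cL_0^L$ be $\cL_0$ restricted to $t-u\le L$ and $s-u'\le L$. Suppose that $\max(t,s)\ge L$. By Lemma 3, the initial term in (\ref{cov}) and the excluded part of the integral together contribute at most $CL^{-b}$. The region where $Q(u,u')<\theta$ contributes at most $C\theta^n+o(1)$ as $d\to\infty$. On the remaining region, $nK\le Jf+o(1)$. Hence
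\[
\cL_0^Lf\ge n\big(Q-C\theta^n-CL^{-b}\big)-o(1).
\]
Since $n\ge2$, we can fix $\theta$ with $C\theta^n\le\theta/10$ and with $\theta$ below the lower bound for $Q(t,t)$ in Lemma 2. Then fix $L$ with $CL^{-b}\le\theta/10$. This gives
\begin{equation}\label{sub}
\cL_0^Lf\ge\tfrac32f\qquad\text{whenever }\max(t,s)\ge L .
\end{equation}
Define $\lambda$ by $e^{2\lambda L}=3/2$, and put $f_\lambda=e^{\lambda(t+s)}f$. Then $f_\lambda\le\cL_0f_\lambda$ outside $[0,L]^2$. Inside this square, $\cK(t,s;0,0)\ge c$ by Jensen's inequality. So $f_\lambda\le C\cK(\cdot,\cdot\,;0,0)+\cL_0f_\lambda$ everywhere. Iterating and applying (\ref{order}) on the diagonal gives $ce^{2\lambda t}\le D(t,t)$.

(ii) The kernel $D$ is the covariance of the solution of $\dot V=\xi-m|Y|^{m-1}V$. Here $V_0$ is standard Gaussian, $\xi$ is centered Gaussian with covariance $JD$, and $V_0,\xi,X$ are independent. Hence $a\dot a\le\E V\xi\le Ca^2$, that is,
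\begin{equation}\label{fwd}
a(t)\le e^{C(t-s)}a(s)\qquad(s\le t).
\end{equation}
Divide $[0,T]$ into intervals $I_j$ of length $1/N$ with left ends $t_j$. Since $JD\ge0$, for $t,s\in I_j$ we have
\[
\E[V_tV_s|X]\ge R(t,t_j)R(s,t_j)\,\E[V_{t_j}^2|X].
\]
On $\Omega$ the damping rate is at most $N$, so both factors $R$ are at least $1/e$. The complement of $\Omega$ is negligible, since $\E[V^2|X]\le e^{CT}$ and $a\ge c$. Thus $D\ge c\,a(t_j)^2$ on $I_j^2$.

Let $\tilde a=\sum_ja(t_j)1_{I_j}$. By (\ref{fwd}) and the Cauchy--Schwarz inequality,
\[
a\otimes a\le C\tilde a\otimes\tilde a\preceq CNT\sum_ja(t_j)^2\,1_{I_j}\otimes1_{I_j}\le CNT\,D .
\]
Finally, $\cG D=\sum_k(k+1)\cL^kD_0$, and the terms with $k\ge C'T$ sum to at most one for large $C'$. So $\cG D(t,t)\le CTa(t)^2$, and (ii) follows.

(iii) For $s\le L$ use (i) and (\ref{fwd}). For $s>L$ we may assume that $t$ minimizes $a$ on $[s,T]$. Let $g_1$ and $g_2$ be the indicators of $[s-L,s]$ and $[s-L,t]$, and let $g$ be $f$ restricted to $[s-L,t]^2$. By (\ref{sub}),
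\[
g\le\cL_0g+C(g_1\otimes g_2+g_2\otimes g_1).
\]
By (\ref{fwd}) and the choice of $t$, $g_1\le Ca/a(s)$ and $g_2\le Ca/a(t)$. Iterating and using (\ref{order}) and (ii), we obtain
\[
c\le g(t,t)\le C\,\frac{\cG_0[a\otimes a](t,t)}{a(s)a(t)}\le N^C\frac{a(t)}{a(s)} .\qquad\square
\]

Parts (ii) and (iii) say that small relative errors in the tangent dynamics are amplified only by a power of $N$. A Gronwall estimate would lose a factor $e^{CT}$ and stop at logarithmic times.

\medskip\noindent{\it Proof of the theorem for odd $m$.} Let $H\subset\mathbb R^d$ be the span of all Taylor coefficients of $\hat y$, so that $\dim H\le N$. All queries made so far lie in $\bigoplus_kH^{\otimes k}$. For $v\perp H$ the vector $D\Phi(\hat y(t))v$ is orthogonal to that space. So the rows of $DF(\hat y(t))$, restricted to $H^\perp$, are still independent centered Gaussian processes, with covariance $\Gamma'(Q(t,s))\langle v,v'\rangle$. Enlarging the probability space, we may therefore write
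\[
DF(\hat y(t))v=W(t)v\quad(v\perp H),\qquad W(t)v=G'\big(\psi(t)\otimes v/\sqrt d\big),\qquad\psi=\bigoplus_k\sqrt k\,\gamma_k\big(\hat y/\sqrt d\big)^{\otimes(k-1)} .
\]
Here $G'$ is a standard Gaussian matrix independent of the data on which we have conditioned, and $W(t)$ is defined on all of $\mathbb R^d$.

We first study the auxiliary equation $\dot v=(W-\Lambda)v$. Its initial value is $\Xi z$, where $\Xi$ is an independent standard Gaussian $d\times M$ matrix and $|z|=1$. It is likely that $\|W(t)\|\le C$ on $[0,T]$. By the majorant above, it is also likely that on each step the polynomial $W-\Lambda$ has norm at most $N^C$ on the complex disc of radius $2h$. Taylor polynomials of degree $r$ on substeps of length $N^{-C}$ thus give an approximate solution $\hat v$, linear in $z$, with residual $\omega$. Let $v$ be the exact solution of $\dot v=W\hat v-\Lambda v$ with $v(0)=\Xi z$. Then $\|v-\hat v\|\le\omega$.

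Query $G'$ on all coefficients of $\psi\otimes\hat v$, for each column of $\Xi$, and adjoin the columns of $\Xi$ to the resulting matrix. This gives a standard Gaussian $d\times N'$ matrix $Z'$ with $N'\le MN^C$. For every $z$,
\begin{equation}\label{duh}
v_i(t)=Z_i'\cdot\Big[R_i(t,0)\chi_0+\int_0^tR_i(t,u)\chi'(u)\,du\Big],
\end{equation}
where $|\chi_0|=1$, $\chi_0\perp\chi'(u)$ and $\chi'(u)\cdot\chi'(u')=\Gamma'(Q(u,u'))\langle\hat v(u),\hat v(u')\rangle$.

For fixed weights $q_i\in[0,1]$ and $\delta'<1$, Bernstein's inequality and a net on the sphere \cite{ver} give
\begin{equation}\label{gram}
\big\|d^{-1}Z'^{\sf T}{\rm diag}(q)Z'-\langle q\rangle I\big\|\le\delta'
\end{equation}
except with probability $2\cdot9^{N'}e^{-cd\delta'^2}$. Take $\delta'=N^{-C_1}$ and $M=\lfloor dN^{-C_2}\rfloor$, with $C_1$ large and $C_2$ much larger. The weights $q_i=R_i(t,u)R_i(s,u')$ are $N^C$-Lipschitz in the times. So it is likely that (\ref{gram}) holds for all of them simultaneously.

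Put $E(t,s)=\langle v(t),v(s)\rangle$ and $A(t)=1+\max_{u\le t}\|v(u)\|$. Then (\ref{duh}), (\ref{gram}) and Lemma 1 yield, for every $z$,
\[
E=D_0+\cL E+\mathcal E,\qquad|\mathcal E(t,s)|\le C\delta'T^2A(t)A(s).
\]
As long as $\|v\|\le2a$, Lemma 4 (i) and (iii) give $A\le N^Ca$. Part (ii) then gives
\[
|E(t,t)-D(t,t)|\le\delta'N^C\,\cG[a\otimes a](t,t)\le\delta'N^Ca(t)^2 ,
\]
with exponents $C$ that do not depend on $C_1$. For large $C_1$ and by continuity,
\[
\|v(t)\|=(1+o(1))\,a(t)\qquad\text{for all }t\le T\text{ and all }|z|=1 .
\]

It remains to return to the true Jacobian. Requiring every Taylor coefficient of $\hat v$ to be orthogonal to $H$ imposes at most $N^C\le M/2$ linear conditions on $z$. When they hold, $W\hat v=DF(\hat y)\hat v$, so $v$ solves the true variational equation with residual $\omega$. Hence, on a subspace of dimension at least $M/2$,
\begin{equation}\label{final}
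\|U(t)\Xi z\|\ge\tfrac12a(t)|z|\qquad(t\le T).
\end{equation}
By (\ref{gram}), $\|\Xi z\|\le2|z|$. So at least $M/2$ singular values of $U(t)$ are at least $a(t)/4\ge ce^{\lambda t}$, and $M/2\ge d^{1-\vartheta}$ for small $\epsilon$.

Now choose $z$ independently and uniformly on the unit sphere. Then $w=\Xi z$ is a standard Gaussian vector independent of the system. Fix an integer $t\le T$. By (\ref{final}), the map $z\mapsto U(t)\Xi z$ has at least $M/2$ singular values of size at least $a(t)/2$. The projection of $z$ on the corresponding singular subspace has length at least $1/2$, except with probability $e^{-cM}$. Thus it is likely that $\|U(t)w\|\ge a(t)\|w\|/8$ at all integer times. Other times follow from $\|U(\lceil t\rceil)w\|\le e^C\|U(t)w\|$. Taking $\kappa$ small enough completes the proof. $\square$

\medskip\noindent{\it Proof for the remaining $m$.} The field is no longer analytic, so we replace the Taylor scheme by a first-order one. Let $T=\lfloor c_1\log N\rfloor$ with $c_1$ small. Let $\underline t$ be the last multiple of $T/N$ not exceeding $t$, and define $\hat y$ by
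\[
\dot{\hat y}=F(\hat y(\underline t))-\hat y^m .
\]
This takes $N$ queries, and $\|\hat y\|\le C$ and $\|\hat y\|_\infty\le S$ as before. Differentiating $\langle|y|^{m+1}\rangle$, whose initial value is likely to be bounded, gives
\begin{equation}\label{energy}
\int_0^T\big(\|y^m\|^2+\|\hat y^m\|^2\big)dt\le CT .
\end{equation}
Hence $\|\hat y(t)-\hat y(\underline t)\|\le CT/\sqrt N$, and $\|y-\hat y\|\le N^{-1/3}$ by Gronwall's inequality.

Now $\chi$ is a step function, and $K$ and $J$ are built from $Q(\underline t,\underline s)$. The net argument of Lemma 1 and the bounds $Q\ge-2\delta$, $K\ge-C\delta^2$ are unchanged. The rest of Lemmas 2--4 needs only $Q(\underline t,\underline s)=Q(t,s)+o(1)$, so these lemmas still hold.

Let $H$ be the span of the grid values of $\hat y$, and build $W$ from $\hat y(\underline t)$. Define $\hat v$ by Euler's method, with substeps $N^{-C}$ so short that its errors are below $\delta'$. This is possible because $\Lambda$ is $N^C$-Lipschitz in time. Take for $M$ a fixed power of $N$ that is at least twice the number of linear conditions. The preceding argument again gives $\|v\|=(1+o(1))a$.

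Only the return to the true Jacobian needs a new estimate. Write $\|f\|_p=\langle|f|^p\rangle^{1/p}$ and $\Lambda^y=m|y|^{m-1}$. For unit $z$ satisfying the linear conditions,
\[
\|U(t)\Xi z-v(t)\|\le e^{CT}\Big(N^{-1/3}+\int_0^T\|(\Lambda-\Lambda^y)v\|\,dt\Big),
\]
and by H\"older's inequality
\[
\|(\Lambda-\Lambda^y)v\|\le C\|y-\hat y\|_{2m-1}\big(\|y\|_{2m-1}+\|\hat y\|_{2m-1}\big)^{m-2}\|v\|_{4m-2}.
\]
For small $\epsilon$ we have $N'\le d^{1/(2m-1)}$. Gaussian concentration and a net then make it likely that $\|Z'\chi\|_{4m-2}\le C|\chi|$ for all $\chi$. So $\|v\|_{4m-2}\le e^{CT}$ by (\ref{duh}). Interpolating $\|y-\hat y\|_{2m-1}$ between the exponents $2$ and $2m$ and using (\ref{energy}), we bound the total error by $e^{CT}N^{-c}$. This tends to zero if $c_1$ is small. Thus (\ref{final}) holds, and the choice of $w$ proceeds as before. $\square$
\medskip

To summarize, for every $n\ge2$ and $m>n$, a typical trajectory of (\ref{gen}) stays at the scale $d^{\alpha}$ and has a measured LLE of order $d^{\beta}$, with probability tending to one at least as fast as a stretched exponential. The argument makes no assumption on stationary points and does not solve the mean-field equations. For the quadratic system with cubic confinement and the cubic system with quintic confinement, it holds for a number of Lyapunov times that grows as a power of $d$, and in a nearly extensive number of directions. The theorem concerns initial conditions at the scale $d^{\alpha}$. It does not identify the limiting value of $\lambda_d/d^{\beta}$ or the crossover dimension seen in \cite{idam}. It also leaves open the limit $t\to\infty$ at fixed $d$, where a trajectory could still be captured by a stable orbit after a very long transient.

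\begin{thebibliography}{99}
\bibitem{idam} I. Ispolatov, M. Doebeli, S. Allende, and V. Madhok, \emph{Chaos in high-dimensional dynamical systems}, arXiv:1410.6403.
\bibitem{di} M. Doebeli and I. Ispolatov, \emph{Chaos and unpredictability in evolution}, Evolution {\bf68}, 1365 (2014).
\bibitem{fk} Y. V. Fyodorov and B. A. Khoruzhenko, Proc. Natl. Acad. Sci. USA {\bf113}, 6827 (2016); G. Ben Arous, Y. V. Fyodorov, and B. A. Khoruzhenko, \emph{ibid.} {\bf118}, e2023719118 (2021).
\bibitem{bbp} J. Bedrossian, A. Blumenthal, and S. Punshon-Smith, Invent. Math. {\bf227}, 429 (2022).
\bibitem{scs} H. Sompolinsky, A. Crisanti, and H. J. Sommers, Phys. Rev. Lett. {\bf61}, 259 (1988).
\bibitem{spec} D. G. Clark, arXiv:2610.12426; H. A. Wang and W. P. Dai, arXiv:2610.14922.
\bibitem{fpru} S. J. Fournier, A. Pacco, V. Ros, and P. Urbani, arXiv:2503.20908.
\bibitem{fu} S. J. Fournier and P. Urbani, arXiv:2511.09679 and arXiv:2601.04702.
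\bibitem{mf} G. Ben Arous and A. Guionnet, Probab. Theory Relat. Fields {\bf102}, 455 (1995); M. Celentano, C. Cheng, and A. Montanari, arXiv:2112.07572.
\bibitem{ver} R. Vershynin, \emph{High-Dimensional Probability} (Cambridge University Press, 2018).
\bibitem{bolt} E. Bolthausen, Commun. Math. Phys. {\bf325}, 333 (2014); M. Bayati and A. Montanari, IEEE Trans. Inf. Theory {\bf57}, 764 (2011).
\bibitem{nonas} G. Li and Y. Wei, arXiv:2208.03313; G. Reeves, arXiv:2508.10782.
\bibitem{cov} S. Chatterjee, \emph{Superconcentration and Related Topics} (Springer, 2014), where this identity is used to study chaos with respect to the disorder.
\bibitem{jan} S. Janson, \emph{Gaussian Hilbert Spaces} (Cambridge University Press, 1997).
\bibitem{poole} B. Poole, S. Lahiri, M. Raghu, J. Sohl-Dickstein, and S. Ganguli, Adv. Neural Inf. Process. Syst. {\bf29} (2016).
\end{thebibliography}

\end{document}
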